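\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Local constancy by a trace argument]{Local constancy in the weight for reductions of crystalline representations: a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $v$ is the valuation of $\bar\Q_p$ with $v(p)=1$, and $E/\Q_p$ is a finite extension with ring of integers $\cO$ and uniformizer $\varpi$. Given $k\geq 2$ and $a_p\in\varpi\cO$, we write $V_{k,a_p}$ for the irreducible two-dimensional crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights $(0,k-1)$ such that Frobenius on $\mathrm{D_{cris}}(V_{k,a_p}^*)$ has characteristic polynomial $x^2-a_px+p^{k-1}$. Its semisimplified reduction over $\bar\F_p$ is denoted by $\bar V_{k,a_p}$. If $p+1\nmid n$, then $\ind(\omega_2^n)$ is the irreducible representation of $G_{\Q_p}$ with determinant $\omega^n$ and with restriction $\omega_2^n\oplus\omega_2^{pn}$ to inertia, where $\omega$ and $\omega_2$ are the fundamental characters.

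In the smallest weights it is classical (\cite{Edi92}; see \cite[Th.~3.2.1]{Ber10}) that
\begin{equation}\label{small}
\bar V_{k,a_p}\cong\ind(\omega_2^{k-1})\qquad\text{for } 2\leq k\leq p+1.
\end{equation}
Other computations cover weights up to $2p+1$ \cite{Bre03b, Ber10}, large slopes $v(a_p)$ \cite{BLZ04}, and most cases of slope at most $2$ \cite{BG09, BG15, BGR18, GM26}. Our concern is how far \eqref{small} persists when $a_p$ is fixed and $k$ moves $p$-adically. Let $m(k,a_p)$ be the least integer $m\geq1$, if there is one, such that $\bar V_{k',a_p}\cong\bar V_{k,a_p}$ for all $k'\in k+p^{m-1}(p-1)\Z_{\geq0}$. Berger \cite[Thm.~B]{Ber12} showed that it exists when $a_p\neq0$ and $k$ is large enough in terms of $v(a_p)$. Bhattacharya then obtained an explicit bound in small weights. We quote her theorem in its strongest form.

\begin{thm}[{\cite[Thm.~3.5]{Bha18}}]\label{Bha}
Let $b$ be an integer with $2v(a_p)\leq b\leq p-1$. If $b=2v(a_p)$, suppose that $b$ is odd and $a_p^2/p^b\not\equiv1 \bmod\varpi$. Let $r,t\geq0$ be integers with $r\equiv b\bmod p^t(p-1)$ and $t>2v(a_p)-1$. Then
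$$\bar V_{r+2,a_p}\cong\ind(\omega_2^{b+1})\cong\bar V_{b+2,a_p}.$$
In particular $m(b+2,a_p)\leq 2v(a_p)+1$.
\end{thm}

The proof in \cite{Bha18} filters $\mathrm{Sym}^r\bar\F_p^2$ by the powers of $X^pY-XY^p$ and eliminates the graded pieces one by one, using explicit functions on the Bruhat--Tits tree and congruences for binomial sums. The same method has since been applied to base weights above $p+1$, in the journal version of \cite{Bha18} and by Ganguli and Kumar \cite{GK21}, and to fractional slopes below $p-1$ by Bhattacharya, Ghate and Vangala \cite{BGV26}.

In this article we give a short proof of Theorem \ref{Bha} which uses no filtration, no binomial sums and no earlier result on small slopes. The boundary case $b=2v(a_p)$ needs no separate treatment, because the hypotheses matter only through the number
$$\delta:=v(a_p^2-p^b).$$

\begin{thm}\label{main}
Let $b$ be an integer with $v(a_p)<b\leq p-1$. Let $r,t\geq0$ be integers with $r\equiv b\bmod p^t(p-1)$ and $t>\delta-1$. Then
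$$\bar V_{r+2,a_p}\cong\ind(\omega_2^{b+1})\cong\bar V_{b+2,a_p}.$$
\end{thm}

Under the hypotheses of Theorem \ref{Bha} we have $v(a_p)<b$ and $\delta=2v(a_p)$, so that theorem is a special case. (For the bound on $m$, take $t=\lfloor 2v(a_p)\rfloor$.) One more paragraph, which is not needed for Theorem \ref{main}, improves the radius.

\begin{thm}\label{sharp}
In Theorem \ref{main} it suffices that $t>\delta-\min\{v(a_p)+1,\,b\}$. In particular, $m(k,a_p)\leq\lfloor v(a_p)\rfloor+1$ whenever $2v(a_p)+2<k\leq p+1$.
\end{thm}

\begin{remark}
(a) For non-integral slopes other than $b/2$, the threshold of Theorem \ref{sharp} is already visible in the much more complete results of \cite[\S1]{BGV26}. These also show that the bound $\lfloor v(a_p)\rfloor+1$ is attained at such slopes. For $v(a_p)=b/2$, $p\geq 5$ and $t$ large, the statement belongs to the first case of Ghate's zig-zag theorem \cite{Gha22}.

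(b) Nothing is asserted when $a_p^2=p^b$. Local constancy can fail there, for instance at $(k,a_p)=(4,p)$; see \cite[Thm.~2.2]{Gha21} and \cite{CGY21}.
\end{remark}

Like \cite{Bha18}, we follow Breuil \cite{Bre03b} and Buzzard--Gee \cite{BG09} in transferring the problem to a lattice $\Theta$ in a representation of $\GL_2(\Q_p)$. But instead of eliminating the wrong constituents of its reduction, we exhibit the right one. Multiplication by $X^{r-b}$ turns the tautological Hecke eigenvector of degree $r$ into an eigenvector $f$ of degree $b$ and Iwahori level, modulo $p^{t+1}$. If $W$ is the Atkin--Lehner operator, then $a_pf+Wf$ is a trace, and hence has full level. An identity coming from $W^2=p^b$ shows that it is non-zero modulo $p^{t+1}$.

These devices are borrowed from the theory of modular forms. The operator $W$ and the special role of $a_p^2=p^{k-2}$ go back to Atkin and Lehner \cite{AL70}. Changing the weight by a congruence and then lowering the level by a trace is an idea of Serre \cite[\S3]{Ser73}, and the comparison of symmetric powers at Iwahori level is familiar from \cite{AS86, Hid86}. Iwahori induction has been used in a different way, to reduce semi-stable representations, by Chitrao and Ghate \cite{CG23}.

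\section{Basics}

\subsection{The Hecke operator and the trace}

Put $G=\GL_2(\Q_p)$ and $K=\GL_2(\Z_p)$. Let $Z$ be the centre of $G$, and let $I\subset K$ be the subgroup of matrices that are upper triangular modulo $p$. By a \emph{$G$-module} we mean an $\cO[G]$-module on which $p\in Z$ acts trivially.

Let $S_n$ be the module of homogeneous polynomials of degree $n$ in $\cO[X,Y]$. Matrices with entries in $\Z_p$ act on $S_n$ on the left by substitution:
$$\mat{x}{y}{z}{w}F=F(xX+zY,\;yX+wY).$$
The compact induction $\ind_{KZ}^GS_n=\cO[G/p^{\Z}]\otimes_{\cO[K]}S_n$ is spanned by the symbols $[g,F]=g\otimes F$. Its Hecke operator is
\begin{equation}\label{T}
T[g,F]=\sum_{\lambda}\left[g\mat{p}{\lambda}{0}{1},\,F(X,pY-\lambda X)\right]+\left[g\mat{1}{0}{0}{p},\,F(pX,Y)\right],
\end{equation}
where $\lambda$ always runs over the $p$ Teichm\"uller representatives in $\Z_p$.

The matrix $\eta=\mat{0}{1}{p}{0}$ normalizes $I$, and satisfies $\eta^2=p$ and $\eta F=F(pY,X)$. The identity and the matrices $\kappa_\lambda=\mat{\lambda}{1}{1}{0}$ represent $K/I$. For a $G$-module $M$ and any $\cO$-linear map $f:S_n\to M$, define three further maps $S_n\to M$ by
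\begin{align*}
(Wf)(F)&=\eta\, f(\eta F),\\
(\Tr f)(F)&=f(F)+\sum_\lambda\kappa_\lambda\, f(\kappa_\lambda^{-1}F),\\
(Uf)(F)&=\sum_\lambda\mat{p}{\lambda}{0}{1}f\big(F(X,pY-\lambda X)\big),
\end{align*}
and put $Tf=Uf+Wf$. From $\eta^2=p$, $\kappa_\lambda\eta=\mat{p}{\lambda}{0}{1}$ and $\eta\kappa_\lambda^{-1}=\mat{1}{-\lambda}{0}{p}$ we get
\begin{equation}\label{rel}
W^2f=p^nf,\qquad Tf=\Tr(Wf).
\end{equation}
We shall use three formal properties.
\begin{enumerate}
\item[(H1)] If $f$ is $I$-linear, then $Wf$ is $I$-linear and $\Tr f$ is $K$-linear.
\item[(H2)] If $f$ is $K$-linear, then $\Tr f=(p+1)f$.
\item[(H3)] A $K$-linear $f$ extends to the $G$-linear map $\tilde f:[g,F]\mapsto gf(F)$ on $\ind_{KZ}^GS_n$, and the extension of $Tf$ is $\tilde f\circ T$.
\end{enumerate}
For (H1), given $h\in I$, the element $h'=\eta h\eta^{-1}\in I$ satisfies $\eta h=h'\eta$ and $\eta h'=h\eta$, so $(Wf)(hF)=h(Wf)(F)$. Also $\kappa f(\kappa^{-1}F)$ depends only on the coset $\kappa I$, and $K$ permutes these cosets. Property (H2) is clear. Property (H3) restates \eqref{T}, whose last term equals $[g\eta,\eta F]$.

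All these operators commute with reduction $M\to M/qM$ for $q\in\cO$. Hence (H1) and (H2) also apply to maps that are $I$-linear or $K$-linear only modulo $q$.

\subsection{The local Langlands correspondence}

Let $r>2v(a_p)$ be an integer. Let $\Theta$ be the image of $\ind_{KZ}^GS_r$ in $(E\otimes_\cO\ind_{KZ}^GS_r)/(T-a_p)$. It is a $G$-module without $\cO$-torsion. For $0\leq b\leq p-1$ put
$$\pi_b=(\ind_{KZ}^GS_b\otimes_\cO\bar\F_p)/T.$$
Apart from \eqref{small}, we quote only the following two standard results. Both are recalled in \cite[\S2]{BG09}, and both are also used in \cite{Bha18}.
\begin{itemize}
\item (Barthel--Livn\'e \cite{BL94}, Breuil \cite{Bre03a, Bre03b}.) The representation $\pi_b$ is irreducible and supersingular. The semisimple mod $p$ correspondence $LL$ is injective and sends $\ind(\omega_2^{b+1})$ to $\pi_b$. If $\bar V$ is irreducible then so is $LL(\bar V)$, and if $\bar V$ is reducible then $LL(\bar V)$ has no supersingular constituent.
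\item (Berger--Breuil \cite{BB10}, Berger \cite[Th.~A]{Ber10}.) The representation $\Theta\otimes_\cO\bar\F_p$ has finite length, and its semisimplification is $LL(\bar V_{r+2,a_p})$. In particular $\Theta\neq\varpi\Theta$.
\end{itemize}
The special values $a_p^2=4p^{r+1}$ and $a_p=\pm(1+p)p^{r/2}$, which are set aside in \cite{BG09}, do not occur here because $r>2v(a_p)$.

\begin{lemma}\label{criterion}
Let $0\leq b\leq p-1$. If there is a non-zero $K$-linear map $\phi:S_b\to\Theta/\varpi\Theta$ with $T\phi=0$, then $\bar V_{r+2,a_p}\cong\ind(\omega_2^{b+1})$.
\end{lemma}

\begin{proof}
By (H3), $\phi$ induces a non-zero $G$-linear map $\pi_b\to\Theta\otimes_\cO\bar\F_p$. So the supersingular representation $\pi_b$ is a constituent of $LL(\bar V_{r+2,a_p})$, and is therefore all of it. Now use the injectivity of $LL$.
\end{proof}

\section{Computations}

Fix integers $b$ and $r,t\geq0$ with $v(a_p)<b\leq p-1$ and $r\equiv b\bmod p^t(p-1)$. If $r\leq b$, then $r=b$ or $(r,b)=(0,p-1)$. Our theorems then follow from \eqref{small}, since $\ind(\omega_2)\cong\ind(\omega_2^p)$. So we assume from now on that $d:=r-b>0$. Then
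\begin{equation}\label{d}
d\geq p^t(p-1)\geq (t+1)b\geq t+b.
\end{equation}
In particular $r\geq2b>2v(a_p)$, so the previous subsection applies.

Let $u:S_r\to\Theta$ send $F$ to the class of $[1,F]$. This map is $K$-linear, its image generates $\Theta$ over $G$, and $Tu=a_pu$. Define $f,\psi:S_b\to\Theta$ by
$$f(F)=u(X^dF),\qquad \psi=a_pf+Wf.$$
For $0\leq j\leq r$ put $y_j=(Wu)(X^jY^{r-j})=p^j\eta\,u(X^{r-j}Y^j)$. Then
\begin{equation}\label{y}
y_j\in p^j\Theta\ \text{ for all } j,\qquad y_j=(Wf)(X^jY^{b-j})\ \text{ for } j\leq b.
\end{equation}

\subsection{Some congruences}

\begin{lemma}\label{shift}
\textup{(a)} The maps $f$ and $Wf$ are $I$-linear modulo $p^{t+1}$.

\textup{(b)} We have $Uf\equiv a_pf\bmod p^d$.
\end{lemma}

\begin{proof}
(a) Let $h\in I$. Modulo $p$, the form $hX$ is a multiple of $X$ by an element of $\F_p^\times$, so $(hX)^{p-1}\equiv X^{p-1}\bmod p$. As $p^t(p-1)$ divides $d$, it follows that $(hX)^d\equiv X^d\bmod p^{t+1}$. Thus
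$$hf(F)=u\big((hX)^d\cdot hF\big)\equiv f(hF)\mod p^{t+1}.$$
The statement for $Wf$ follows by (H1).

(b) The substitutions that define $U$ all fix $X$. Hence
$$(Uf)(F)=(Uu)(X^dF)=a_pf(F)-(Wu)(X^dF),$$
and the last term lies in $p^d\Theta$ by \eqref{y}.
\end{proof}

\begin{prop}\label{trace}
Let $q\in\cO$ be a divisor of $p^d$ such that $Wf$ is $I$-linear modulo $q$. Then $\psi$ is $K$-linear modulo $q$, and
$$T\psi\equiv\Big(a_p+\frac{p^{b+1}}{a_p}\Big)\psi\mod q.$$
\end{prop}

\begin{proof}
We work modulo $q$. By \eqref{rel} and Lemma \ref{shift}(b),
$$\Tr(Wf)=Uf+Wf\equiv\psi,$$
so $\psi$ is $K$-linear by (H1). Now (H2) gives
$$(p+1)\psi\equiv\Tr\psi=a_p\Tr f+\Tr(Wf)\equiv a_p\Tr f+\psi,$$
that is, $a_p\Tr f\equiv p\psi$. Multiplying by $p^b/a_p\in\cO$, we get $p^b\Tr f\equiv(p^{b+1}/a_p)\psi$. Therefore
\[
T\psi=\Tr(W\psi)=a_p\Tr(Wf)+p^b\Tr f\equiv a_p\psi+\frac{p^{b+1}}{a_p}\psi.\qedhere
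\]
\end{proof}

\subsection{An estimate in characteristic $0$}

It remains to see that $\psi$ is not too divisible. For $x\in\Theta$ put $v(x)=\sup\{v(q): q\in\cO,\ x\in q\Theta\}\in[0,\infty]$. For a linear map with values in $\Theta$, let $v$ be the least valuation of its values. Since $\Theta$ is torsion-free, $v(qx)=v(q)+v(x)$. Since $\Theta$ is $G$-stable, neither $W$ nor $\Tr$ can decrease $v$.

\begin{lemma}\label{bound}
We have $v(\psi)\leq\delta$.
\end{lemma}

\begin{proof}
As $\Theta\neq\varpi\Theta$, we have $v(u)=0$. The equation $\Tr(Wu)=a_pu$ then shows that $v(Wu)\leq v(a_p)$, so $v(y_j)\leq v(a_p)$ for some $j$. By \eqref{y} this $j$ is at most $v(a_p)<b$, and hence $v(Wf)\leq v(a_p)$. On the other hand, $W^2f=p^bf$ gives the exact identity
\begin{equation}\label{invert}
(a_p^2-p^b)\,Wf=a_pW\psi-p^b\psi.
\end{equation}
The left side has valuation at most $\delta+v(a_p)$, and the right side has valuation at least $v(a_p)+v(\psi)$.
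\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shift}(a) and \eqref{d}, Proposition \ref{trace} applies with $q=p^{t+1}$. By Lemma \ref{bound} we have $v(\psi)\leq\delta<t+1=v(q)$. So we can write $\psi=\varpi^e\phi$, where $\phi:S_b\to\Theta$ is non-zero modulo $\varpi$ and $\varpi^{e+1}$ divides $q$. As $\Theta$ is torsion-free, we may cancel $\varpi^e$ in Proposition \ref{trace}. We find that $\phi$ is $K$-linear modulo $\varpi$ and that
$$T\phi\equiv\big(a_p+p^{b+1}/a_p\big)\phi\equiv0\mod\varpi.$$
Lemma \ref{criterion} gives $\bar V_{r+2,a_p}\cong\ind(\omega_2^{b+1})$, which is $\bar V_{b+2,a_p}$ by \eqref{small}.
\end{proof}

This also completes the proof of Theorem \ref{Bha}.

\subsection{A larger radius}

The modulus in Lemma \ref{shift}(a) can be improved by using \eqref{invert} a second time.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\mu=\min\{v(a_p)+1,b\}$ and assume that $t+\mu>\delta$. Let $c=v(\psi)=v(\varpi^e)$, so that $c\leq\delta$ by Lemma \ref{bound}. The preceding proof goes through once we show that Proposition \ref{trace} applies with $q=\varpi^{e+1}$. This $q$ divides $p^d$, because $d\geq t+b>\delta\geq c$.

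Let $h\in I$ and $F\in S_b$. Since $(Wf)(F)=(Wu)(Y^dF)$ and $Wu$ is $I$-linear,
$$h(Wf)(F)-(Wf)(hF)=(Wu)\Big(\big((hY)^d-Y^d\big)\cdot hF\Big)=\sum_{j=0}^r\epsilon_jy_j,$$
where $\epsilon_j$ is the coefficient of $X^jY^{r-j}$ in $((hY)^d-Y^d)\cdot hF$. We must show that each term has valuation greater than $c$.

Write $hY=\beta X+\gamma Y$, with $\beta\in\Z_p$ and $\gamma\in\Z_p^\times$. We have $v(\gamma^d-1)\geq t+1$, and $\binom di=\frac di\binom{d-1}{i-1}$ has valuation at least $t-v(i)$ for $i\geq1$. Hence
$$v(\epsilon_0)\geq t+1,\qquad v(\epsilon_j)\geq t-\lfloor\log_pj\rfloor\quad(j\geq1).$$
For $0\leq j\leq b$, evaluating \eqref{invert} at $X^jY^{b-j}$ gives
$$(a_p^2-p^b)\,y_j=a_pp^j\,\eta\,\psi(X^{b-j}Y^j)-p^b\,\psi(X^jY^{b-j}),$$
so $v(y_j)\geq c-\delta+\min\{v(a_p)+j,b\}$. As $b<p$, we obtain $v(\epsilon_jy_j)\geq c-\delta+t+\mu>c$ for these $j$. For $j>b$, \eqref{y} gives
$$v(\epsilon_jy_j)\geq t+j-\lfloor\log_pj\rfloor\geq t+b>c,$$
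because $j-\lfloor\log_pj\rfloor$ is non-decreasing on the positive integers and equals $b$ at $j=b$. This proves the first assertion.

Finally, if $b=k-2>2v(a_p)$, then $\delta-\mu=\max\{v(a_p)-1,\,2v(a_p)-b\}$, which is less than $\lfloor v(a_p)\rfloor$. So we may take $t=\lfloor v(a_p)\rfloor$.
\end{proof}

\begin{thebibliography}{BGV26}

\bibitem[AL70]{AL70} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[AS86]{AS86} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem[BB10]{BB10} L. Berger and C. Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Q_p)$}, Ast\'erisque \textbf{330} (2010), 155--211.

\bibitem[Ber10]{Ber10} L. Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque \textbf{330} (2010), 263--279.

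\bibitem[Ber12]{Ber12} L. Berger, \emph{Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations}, Bull. Lond. Math. Soc. \textbf{44} (2012), 451--459.

\bibitem[BG09]{BG09} K. Buzzard and T. Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009), no. 12, 2303--2317.

\bibitem[BG15]{BG15} S. Bhattacharya and E. Ghate, \emph{Reductions of Galois representations for slopes in $(1,2)$}, Doc. Math. \textbf{20} (2015), 943--987.

\bibitem[BGR18]{BGR18} S. Bhattacharya, E. Ghate and S. Rozensztajn, \emph{Reductions of Galois representations of slope $1$}, J. Algebra \textbf{508} (2018), 98--156.

\bibitem[BGV26]{BGV26} S. Bhattacharya, E. Ghate and R. Vangala, \emph{Reductions of crystalline representations of fractional slope $<p-1$}, arXiv:2607.00930.

\bibitem[Bha18]{Bha18} S. Bhattacharya, \emph{Reduction of certain crystalline representations and local constancy in the weight space}, arXiv:1801.07754, version of January 2018 (to which our numbering refers). Expanded version: J. Th\'eor. Nombres Bordeaux \textbf{32} (2020), 25--47.

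\bibitem[BL94]{BL94} L. Barthel and R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem[BLZ04]{BLZ04} L. Berger, H. Li and H. J. Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377.

\bibitem[Bre03a]{Bre03a} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, I}, Compositio Math. \textbf{138} (2003), 165--188.

\bibitem[Bre03b]{Bre03b} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, II}, J. Inst. Math. Jussieu \textbf{2} (2003), 23--58.

\bibitem[CG23]{CG23} A. Chitrao and E. Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ Local Langlands Correspondence}, arXiv:2311.03740.

\bibitem[CGY21]{CGY21} A. Chitrao, E. Ghate and S. Yasuda, \emph{Semi-stable representations as limits of crystalline representations}, arXiv:2109.13676.

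\bibitem[Edi92]{Edi92} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[Gha21]{Gha21} E. Ghate, \emph{A zig-zag conjecture and local constancy for Galois representations}, RIMS K\^oky\^uroku Bessatsu \textbf{B86} (2021), 249--268; arXiv:1903.08996.

\bibitem[Gha22]{Gha22} E. Ghate, \emph{Zig-zag for Galois representations}, arXiv:2211.12114.

\bibitem[GK21]{GK21} A. Ganguli and S. Kumar, \emph{On the local constancy of certain mod $p$ Galois representations}, arXiv:2104.06974.

\bibitem[GM26]{GM26} E. Ghate and S. Majumder, \emph{Reductions of Galois representations of slope $2$}, arXiv:2610.19293.

\bibitem[Hid86]{Hid86} H. Hida, \emph{Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

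\end{thebibliography}

\end{document}
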